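\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Idl}{Idl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lev}{lev}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{The representation problem for quantales of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

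\begin{document}
\maketitle

\begin{abstract}
The two-sided ideals of a ring can be added, intersected and multiplied, and in this way they form a quantale. A basic problem of abstract ideal theory is to recognise the quantales which arise like this. We show that no algorithm can do so, even for finite quantales which are commutative and whose underlying lattices are distributive. The problem for finite quantales is Turing equivalent to the halting problem.

It is also undecidable whether such a quantale embeds in the quantale of ideals of a ring, of a commutative ring, of a commutative Noetherian ring or of a finite commutative ring.

On the other hand, all obstructions vanish when multiplication distributes over meets. We prove that every bounded distributive lattice-ordered monoid whose unit is its largest element is the monoid of principal ideals of an algebra over any given field. There is no restriction on the cardinality.
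\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Many facts about a ring $R$ depend only on its lattice of ideals and on the way these ideals multiply. The resulting structure $\Idl(R)$ is a \emph{quantale}, or in older language a complete residuated or multiplicative lattice. Ward and Dilworth \cite{WardDilworth} proposed to study such structures axiomatically and this programme was developed further in \cite{Dilworth}.

Any axiomatisation of this kind comes with a \emph{representation problem}. Which of the abstract structures are isomorphic to $\Idl(R)$ for some ring $R$? Failing this, which of them can be embedded in some $\Idl(R)$? For a finite quantale we might hope to read off the answer from its tables of operations. We will see that this is impossible.

\paragraph{Earlier work}

If we forget the multiplication, the distributive case is well understood. Every finite distributive lattice is the ideal lattice of a von Neumann regular ring \cite{KimRoush}. Bergman \cite{Bergman} extended this to distributive algebraic lattices with countably many compact elements and Wehrung \cite{Wehrung} to those with $\aleph_1$ compact elements. R\r{u}\v{z}i\v{c}ka \cite{Ruzicka} showed that no bound is needed when the compact elements form a lattice. In general, however, there is a counterexample with $\aleph_2$ compact elements \cite{RTW}. The product of two ideals in a regular ring is their intersection, so the positive results can be read as representation theorems for quantales with idempotent multiplication.

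Much less is known about other multiplications. The Krull--Jaffard--Ohm theorem \cite{Jaffard,Ohm} realises every abelian lattice-ordered group by the principal fractional ideals of a B\'ezout domain. Bogart \cite{Bogart} found Noether lattices which do not embed, as Noether lattices, in the ideals of a Noetherian ring. There are also results on commutative rings whose ideals form particular kinds of residuated lattice \cite{BelluceDiNola,FlautPiciu}, and the quantales associated to rings are the subject of the recent paper \cite{Mesyan}. To our knowledge the representation problem has remained open for finite quantales, even when the lattice is distributive.

\paragraph{Undecidability}

Our main result (Theorem~\ref{thm:main}) is that there is no algorithm which decides whether a finite commutative quantale with distributive lattice is of the form $\Idl(R)$. The same holds for embeddability in $\Idl(R)$, where we may also ask for $R$ to be commutative, commutative and Noetherian, or commutative and finite. Since every finite distributive lattice is an ideal lattice, it is the multiplication which is responsible for this.

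The proof is by reduction from the word problem for groups. Turning a word problem into a question about finite structures is an idea of Evans \cite{Evans}, and Hirsch and Jackson \cite{HirschJackson} used it to show that representability by binary relations is undecidable in many signatures. (A related undecidability theorem, for congruence lattices of finite algebras, appears in \cite{OpenAI}. We do not use it.)

Ideals present two difficulties of their own. Firstly, multiplying by an ideal only makes things smaller, so there are no invertible elements with which to encode a group. We find the group instead in the automorphisms of a module built from tensor products of ideals. Secondly, we must construct a ring whose ideals encode an infinite group, but which has only a computably bounded number of ideals in total.

\paragraph{A positive result}

The ideals of a B\'ezout domain and those of a regular ring both satisfy $I(J \cap K) = IJ \cap IK$ and its mirror image. We show in Theorem~\ref{thm:lmonoid} that these laws, together with distributivity of the lattice, suffice for a representation to exist whenever the compact elements are closed under finite meets and finite products. The ring we obtain is usually noncommutative.

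\subsection*{Outline}

In Section~\ref{sec:background} we fix terminology and state the two undecidability results that we need from group theory.

In Section~\ref{sec:groups} we associate a finite system of conditions on ideals to a group presentation and a word. A solution in any ring yields a representation of the group in which the word acts nontrivially (Proposition~\ref{prop:extract}).

Section~\ref{sec:colours} gives a general way to build a ring with prescribed ideals from a coloured poset (Theorem~\ref{thm:colours}). In Section~\ref{sec:main} we use this to solve the system in a small quantale whenever the word is nontrivial, and we deduce the main result.

Section~\ref{sec:lmonoid} contains the positive result and can be read independently of Sections~\ref{sec:groups}--\ref{sec:main}.

\section{Background}\label{sec:background}

Rings are associative and unital, but they are not assumed to be commutative. Ideals are always two-sided. We fix a field $k$ and we use classical logic with the axiom of choice.

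\begin{definition}
A \emph{quantale} is a complete lattice with a monoid structure whose multiplication preserves arbitrary joins in each variable. It is \emph{two-sided} if the unit $1$ is the largest element and \emph{distributive} if the underlying lattice is distributive. By an \emph{embedding} we mean an injection which preserves binary joins, binary meets and binary products.
\end{definition}

All of our quantales will be two-sided. The main example is $\Idl(R)$. If $Q$ embeds in $\Idl(R)$ and $0$ is sent to the ideal $O$, then $Q$ also embeds in $\Idl(R/O)$. So we may always assume that embeddings preserve $0$.

We will need two further examples, whose commutative versions are discussed in \cite[Section~1.4]{Manuell}. The \emph{monoid ideals} of a monoid form a quantale under union and elementwise product. And if $D$ is an idempotent semiring whose largest element is $1$, then its order ideals form a quantale $\I(D)$ in which the compact elements are a copy of $D$. When $D$ is finite we have $\I(D) \cong D$.

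\begin{theorem}\label{thm:groups}
Consider as input a finite presentation of a group $\Gamma$ and a word $w$ in the generators.
\begin{enumerate}
\item {\upshape(Novikov, Boone; see \cite[Chapter~12]{Rotman})} The halting problem reduces to the problem of deciding whether $w = 1$ in $\Gamma$.
\item {\upshape(Slobodskoi \cite{Slobodskoi}; see also \cite{BridsonWilton})} It is undecidable whether $w$ has nontrivial image in some finite quotient of $\Gamma$.
\end{enumerate}
\end{theorem}

It is convenient to put the input into a standard form.

\begin{definition}
A \emph{triangular presentation} is a finite set $E$ of generators, with a distinguished element $e$, and a set $\Delta$ of relations of the form $ba = d$ for $a,b,d \in E$. We require that $\Delta$ contains $ae = a$ for every $a \in E$. In particular, $e = 1$ in the presented group.
\end{definition}

Given a finite presentation and a word $w$, we may add generators for the identity, for the inverses of the generators and for the initial segments of $w$ and of the relators. This effectively produces a triangular presentation of the same group in which $w$ is a generator. From now on our input is a triple $(E,\Delta,w)$ with $w \in E$, and $\Gamma$ denotes the presented group.

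\section{Groups from ideals}\label{sec:groups}

\subsection{A first obstruction}

An element of a product of ideals can be expanded in several ways, and comparing the expansions leads to constraints which do not follow from the quantale axioms. Let us start with a small instance of this.

\begin{lemma}\label{lem:small}
Suppose ideals of a ring satisfy
\[U \le I_1I_2,\quad V \le I_3I_4,\quad I_2I_3 = A \vee B,\quad UI_3 \le I_1A,\quad I_2V \le BI_4.\]
Then $UV \le I_1(AI_4 \wedge BI_4) \vee (I_1A \wedge I_1B)I_4$.
\end{lemma}
\begin{proof}
Write $u \in U$ as $\sum_i a_ib_i$ and $v \in V$ as $\sum_j c_jd_j$, with the factors in $I_1,\dots,I_4$. Let $b_ic_j = \alpha_{ij} + \beta_{ij}$ with $\alpha_{ij} \in A$ and $\beta_{ij} \in B$. Then $\sum_j \alpha_{ij}d_j = b_iv - \sum_j \beta_{ij}d_j$ lies in $AI_4 \cap BI_4$ and $\sum_i a_i\beta_{ij} = uc_j - \sum_i a_i\alpha_{ij}$ lies in $I_1A \cap I_1B$. Finally, $uv = \sum_i a_i (\sum_j \alpha_{ij}d_j) + \sum_j (\sum_i a_i\beta_{ij})d_j$.
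\end{proof}

\begin{example}
Take fifteen symbols and define a set-valued product by
\begin{gather*}
ab = \{u,u'\},\qquad bc = \{\alpha,\beta\},\qquad cd = \{v,v'\},\\
uc = a\alpha = \{m\},\quad u'c = a\beta = \{m'\},\quad bv = \beta d = \{n\},\quad bv' = \alpha d = \{n'\},\\
an = an' = md = m'd = uv = uv' = u'v = u'v' = \{z\},
\end{gather*}
with all other products empty. The induced product of subsets is associative. The subsets closed under multiplication by arbitrary symbols on either side, together with a new top element as unit, form a finite distributive two-sided quantale.

Let $I_1,\dots,I_4,U,V,A,B$ be generated by $a,b,c,d,u,v,\alpha,\beta$ respectively. The hypotheses of Lemma~\ref{lem:small} hold. However, $UV = \{z\}$, while both meets in the conclusion equal $\{z\}$ and so the right-hand side is empty. Thus, this quantale does not embed in any $\Idl(R)$.
\end{example}

\subsection{The system associated to a presentation}

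With six factors in place of four, there is enough room to encode a group.

\begin{definition}\label{def:system}
The system $\Sigma = \Sigma(E,\Delta,w)$ has unknowns $X$, $Y$, $Y'$, $Z$, $C_0$, $C_1$ and $A_a$, $B_a$ for $a \in E$. Writing $D^\epsilon_{a,b} = A_aC_\epsilon B_b$, it consists of the following conditions, where $a,b \in E$ and $\epsilon \in \{0,1\}$.
\begin{enumerate}
\item[(S1)] $XA_a = XA_e$,\; $A_aY = A_eY$,\; $Y'B_b = Y'B_e$ and $B_bZ = B_eZ$.
\item[(S2)] $YY' = C_0 \vee C_1$.
\item[(S3)] $X(D^0_{a,b} \wedge D^1_{a,b})Z = 0$.
\item[(S4)] $D^\epsilon_{a,b} = D^\epsilon_{d,e}$ for each relation $ba = d$ in $\Delta$.
\item[(S5)] $X(D^1_{w,e} \wedge D^0_{e,e})Z \ne 0$.
\end{enumerate}
\end{definition}

Informally, (S2) and (S3) define a projection of $YY'$ onto $C_1$, and (S1) allows us to move this projection around using the ideals $A_a$ and $B_b$. Then (S4) says that these moves obey the relations of $\Gamma$ and (S5) says that $w$ has a visible effect.

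\begin{proposition}\label{prop:extract}
Suppose $\Sigma$ has a solution in $\Idl(R)$. Then $\Gamma$ acts linearly on a module $\overline{W}$ over the centre of $R$ in such a way that $w$ acts nontrivially. If $R$ is commutative and Noetherian, then $\overline{W}$ is finitely generated.
\end{proposition}
\begin{proof}
All tensor products and linear maps will be over the centre of $R$. Set $U = A_eY$ and $U' = Y'B_e$. By (S1) and (S2) we have $UU' = D^0_{a,b} + D^1_{a,b}$ for all $a,b \in E$. For $x \in X$, $m \in UU'$ and $z \in Z$ we define
\[\tau_{a,b}(x,m,z) = xm_1z, \qquad\text{where $m = m_0 + m_1$ with $m_\epsilon \in D^\epsilon_{a,b}$.}\]
By (S3) this is independent of the decomposition and hence trilinear. Condition (S3) also gives $XA_e(C_0 \cap C_1)B_eZ = 0$. So for $x \in XA_e$, $m \in YY'$ and $z \in B_eZ$ we can likewise define $\sigma(x,m,z) = xm_1z$, where $m = m_0 + m_1$ with $m_\epsilon \in C_\epsilon$. Directly from the definitions we have
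\begin{equation}\label{eq:slide}
\tau_{a,b}(x,\alpha m\beta,z) = \sigma(x\alpha,m,\beta z) \qquad\text{for $\alpha \in A_a$, $m \in YY'$, $\beta \in B_b$.}
\end{equation}

Now consider the modules
\[V = X \otimes U,\qquad V' = U' \otimes Z,\qquad W = XA_e \otimes Y,\qquad W' = Y' \otimes B_eZ\]
and the bilinear maps $f_{a,b}\colon V \times V' \to R$ and $\langle -,-\rangle\colon W \times W' \to R$ given by
\[f_{a,b}(x \otimes u, u' \otimes z) = \tau_{a,b}(x,uu',z), \qquad \langle x \otimes y, y' \otimes z\rangle = \sigma(x,yy',z).\]
Let $\overline{W}$ and $\overline{W}'$ be the quotients of $W$ and $W'$ by the left and right kernels of $\langle -,-\rangle$. The induced pairing between them is nondegenerate on both sides.

By (S1), multiplication gives surjections $p_a\colon X \otimes A_a \otimes Y \to V$ and $q_a\colon X \otimes A_a \otimes Y \to W$, and similarly surjections $p'_b$ and $q'_b$ from $Y' \otimes B_b \otimes Z$ to $V'$ and $W'$. Equation~\eqref{eq:slide} says that $f_{a,b}(p_at,p'_bt') = \langle q_at,q'_bt'\rangle$. If $p_at = 0$, then $q_at$ lies in the left kernel, since $q'_b$ is surjective. Thus, $q_a$ descends along $p_a$ to a surjection $\alpha_a\colon V \to \overline{W}$. In the same way we obtain surjections $\beta_b\colon V' \to \overline{W}'$, and we have
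\[f_{a,b}(v,v') = \langle \alpha_av,\beta_bv'\rangle.\]

By (S4) we have $f_{a,b} = f_{d,e}$ for each relation $ba = d$. The relation $ae = a$ gives $f_{e,a} = f_{a,e}$, that is,
\begin{equation}\label{eq:adjoint}
\langle \alpha_ev,\beta_av'\rangle = \langle \alpha_av,\beta_ev'\rangle.
\end{equation}
Since $\beta_a$ and $\beta_e$ are surjective and the pairing is nondegenerate, $\alpha_a$ and $\alpha_e$ have the same kernel. So $\alpha_a = \rho(a)\alpha_e$ for a unique $\rho(a) \in \Aut(\overline{W})$, and $\rho(e)$ is the identity. Equation~\eqref{eq:adjoint} now reads $\langle \xi,\beta_av'\rangle = \langle \rho(a)\xi,\beta_ev'\rangle$ for all $\xi \in \overline{W}$. Therefore,
\[f_{a,b}(v,v') = \langle \rho(b)\rho(a)\alpha_ev,\beta_ev'\rangle.\]
It follows that $\rho(b)\rho(a) = \rho(d)$ for each relation $ba = d$, and so $\rho$ defines an action of $\Gamma$.

Suppose $\rho(w)$ is the identity. Then $f_{w,e} = f_{e,e}$ and hence $\tau_{w,e} = \tau_{e,e}$, since products $uu'$ span $UU'$. For $m \in D^1_{w,e} \cap D^0_{e,e}$ this gives $xmz = \tau_{w,e}(x,m,z) = \tau_{e,e}(x,m,z) = 0$, contradicting (S5).

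The last claim holds because $\overline{W}$ is a quotient of a tensor product of two ideals.
\end{proof}

\begin{corollary}\label{cor:necessary}
If $\Sigma$ has a solution in $\Idl(R)$, then $w \ne 1$ in $\Gamma$. If $R$ is commutative and Noetherian, then $w$ has nontrivial image in a finite quotient of $\Gamma$.
\end{corollary}
\begin{proof}
The first claim is immediate. For the second we use the standard argument for residual finiteness of linear groups. Choose generators $\xi_1,\dots,\xi_r$ of $\overline{W}$ and express each $\rho(a)^{\pm1}\xi_i$ in terms of them. The coefficients generate a finitely generated subring $R_0$, and the $R_0$-module $W_0$ spanned by the $\xi_i$ is $\Gamma$-invariant.

Some $\eta = \rho(w)\xi_i - \xi_i$ is nonzero. Let $\m$ be a maximal ideal of $R_0$ containing its annihilator. By Krull's intersection theorem, $\eta \notin \m^nW_0$ for some $n$. A field which is finitely generated as a ring is finite, and so $W_0/\m^nW_0$ is a finite set on which $w$ acts nontrivially.
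\end{proof}

\section{Rings from coloured posets}\label{sec:colours}

We now turn to the construction of rings with few ideals. The following notion is a form of the order-compatible equivalence relations of Doubilet, Rota and Stanley \cite{DRS}.

\begin{definition}\label{def:coloured}
A \emph{coloured poset} is a nonempty poset $P$ together with a surjection $c$ from $\{(x,y) \mid x \le y\}$ to a set of \emph{colours}, such that
\begin{enumerate}
\item all pairs $(x,x)$ have the same colour,
\item if $c(x,y) = c(x',y')$, then there is an order isomorphism $[x,y] \to [x',y']$ which preserves the colours of all comparable pairs.
\end{enumerate}
We call $c(x,y)$ the colour of the interval $[x,y]$. A set $U$ of colours is an \emph{ideal} if it contains the colour of every interval that has a subinterval with colour in $U$. The product of ideals is
\[UV = \{c(x,z) \mid x \le y \le z,\ c(x,y) \in U,\ c(y,z) \in V\}.\]
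\end{definition}

By (ii), whether the colour of $[x,z]$ lies in $UV$ can be checked inside $[x,z]$ itself. It follows that the ideals form a distributive two-sided quantale $\M(P,c)$, in which joins are unions and meets are intersections.

To realise this quantale we first enlarge $P$ so that intervals of the same colour are related by a global symmetry. This is an instance of the enveloping action of a partial action \cite{Abadie}. The relation on the enlarged set will not be transitive, but it behaves well inside each interval.

\begin{lemma}\label{lem:envelope}
Let $(P,c)$ be a coloured poset. There is a set $\widetilde{P} \supseteq P$ with a reflexive relation $\preceq$, a colouring of the related pairs and an action of a group $F$ preserving both, such that
\begin{enumerate}
\item on $P$ we recover the given order and colouring, and no new colours occur,
\item for $x \le y$ in $P$ we have $\{\zeta \in \widetilde{P} \mid x \preceq \zeta \preceq y\} = [x,y]$,
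\item $F$ acts transitively on the related pairs of each colour.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi$ be the set of colour-preserving isomorphisms between intervals of $P$ and let $F$ be the free group on $\Phi$. We define $\widetilde{P}$ to be the quotient of $F \times P$ by the equivalence relation generated by $(g\phi,x) \sim (g,\phi(x))$, for $\phi \in \Phi$ and $x$ in the domain of $\phi$. The group $F$ acts by left multiplication.

A sequence of these identifications traces a walk in the Cayley tree of $F$. Since each $\phi$ is injective, any backtracking can be removed. So $(g,x) \sim (h,y)$ if and only if $x$ is carried to $y$ by the partial bijections along the geodesic from $g$ to $h$. In particular, each $\{g\} \times P$ maps injectively onto a subset $P_g$, which we call a \emph{sheet}, and the sheets containing a given point form a subtree. We identify $P$ with $P_1$.

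Adjacent sheets $P_g$ and $P_{g\phi}$ meet in an interval of each, and their orders and colourings agree there. If two points $\xi$ and $\eta$ both lie in two sheets, then they lie in all of the sheets in between. Since intervals are convex, it follows that all sheets containing $\xi$ and $\eta$ agree on whether $\xi \le \eta$ and, if this holds, on the coloured interval $[\xi,\eta]$. We write $\xi \preceq \eta$ when $\xi \le \eta$ in some sheet. This gives (i).

If $x \le y$ in $P$ and $x \preceq \zeta \preceq y$, then the subtrees associated to these three points meet pairwise. Hence they have a common vertex, so that $\zeta \in [x,y]$. This proves (ii).

Finally, every related pair is a translate of one in $P$, and $\phi \in F$ acts on the domain of $\phi$ as $\phi$ itself. So (iii) follows from Definition~\ref{def:coloured}(ii).
\end{proof}

By translating, we see that for any $\xi \preceq \eta$ the set $[\xi,\eta] = \{\zeta \mid \xi \preceq \zeta \preceq \eta\}$ is a copy of an interval of $P$. Also note that $F$ acts transitively on $\widetilde{P}$, by Definition~\ref{def:coloured}(i).

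\begin{theorem}\label{thm:colours}
For every coloured poset $(P,c)$ there is a $k$-algebra $R$ with $\Idl(R) \cong \M(P,c)$.
\end{theorem}
\begin{proof}
Take $\widetilde{P}$ and $F$ as in Lemma~\ref{lem:envelope} and fix a point $o$. Set $F^+ = \{g \in F \mid o \preceq go\}$ and write $c(g)$ for the colour of $(o,go)$. Every colour is of this form.

Suppose $g$, $h$, $l$ and $ghl$ lie in $F^+$. We claim that $gh \in F^+$ if and only if $hl \in F^+$. We have $o \preceq go \preceq gho \preceq ghlo$. If $o \preceq gho$, then $gho \in [o,ghlo]$ and $go \in [o,gho] \subseteq [o,ghlo]$. So $go \preceq ghlo$, which means $hl \in F^+$. The converse is symmetric.

Let $K = k(t_g \mid g \in F)$ be the field of rational functions on which $F$ acts by $h(t_g) = t_{hg}$. We define $R = \bigoplus_{g \in F^+} Ku_g$ with multiplication
\[(\lambda u_g)(\mu u_h) = \begin{cases} \lambda\, g(\mu)\, u_{gh} & \text{if $gh \in F^+$,}\\ 0 & \text{otherwise.}\end{cases}\]
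This is associative by the claim, and $R$ is a $k$-algebra with unit $u_1$.

Every ideal $J$ is spanned over $K$ by the elements $u_g$ it contains. Indeed, if $r = \sum_g \lambda_gu_g \in J$, then $rt_1 - t_hr = \sum_g \lambda_g(t_g - t_h)u_g$ lies in $J$ and its support is that of $r$ with $h$ removed. Repeating this isolates any chosen term.

Next we show that $u_l \in Ru_gR$ if and only if $[o,lo]$ has a subinterval of colour $c(g)$. If $u_l \in Ru_gR$, then $u_l = u_fu_gu_h$ for some $f,h \in F^+$, and $[fo,fgo]$ is such a subinterval. Conversely, by Lemma~\ref{lem:envelope}(iii) any such subinterval is of the form $[fo,fgo]$ for some $f \in F$. Then $f$, $fg$ and $h = (fg)^{-1}l$ lie in $F^+$ and $u_l = u_fu_gu_h$.

Consequently, the ideals of $R$ are precisely the subspaces $J_U = \bigoplus_{c(g) \in U} Ku_g$ for $U \in \M(P,c)$, and $U \mapsto J_U$ is an order isomorphism. The product $J_UJ_V$ is spanned by those $u_l$ for which $l = gh$ with $g,h \in F^+$, $c(g) \in U$ and $c(h) \in V$. Since every point of $[o,lo]$ is of the form $go$, such a factorisation exists if and only if $c(l) \in UV$. Thus, $J_UJ_V = J_{UV}$, as required.
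\end{proof}

\section{Undecidability of the representation problem}\label{sec:main}

\subsection{Ideals from groups}

Fix $(E,\Delta,w)$ and a quotient $H$ of $\Gamma$ in which $w \ne 1$. We will solve $\Sigma$ in a quantale whose size is bounded independently of $H$.

Let $\Lambda$ be the additive group of all functions $H \to \Z/2$. We define a poset $\Pi$ with seven \emph{levels} $0,\dots,6$. Each of the levels $0$, $3$ and $6$ is a single point. Each of the levels $1$, $2$, $4$ and $5$ is a copy of $H \times \Lambda$, and we indicate the level by a subscript. A point lies below every point of higher level, except that between levels $1$ and $2$ and between levels $4$ and $5$ the only relations are
\[(g,\lambda)_1 < (ag,\lambda)_2 \qquad\text{and}\qquad (hb,\lambda')_4 < (h,\lambda')_5 \qquad\text{for $a,b \in E$.}\]
We \emph{mark} each of these pairs with the set of all generators $a$ or $b$ which give rise to it. We also mark each pair $(g,\lambda)_2 < (h,\lambda')_4$ with the \emph{bit} $(\lambda + \lambda')(hg) \in \Z/2$. The \emph{type} of a pair $p < q$ is the isomorphism class of $[p,q]$ as a poset with levels and marks.

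\begin{lemma}\label{lem:types}
The number of types is bounded by a computable function of $|E|$.
\end{lemma}
\begin{proof}
An interval with both endpoints in levels $1$ to $5$ has at most $2|E| + 3$ points, which bounds the number of types of these.

For $\gamma,\delta \in H$ and $\mu \in \Lambda$, set $\widehat{\lambda}(t) = \lambda(\delta^{-1}t\gamma^{-1}) + \mu(t)$. Consider the map sending $(g,\lambda)$ to $(g\gamma,\widehat{\lambda})$ on levels $1$ and $2$, and $(h,\lambda')$ to $(\delta h,\widehat{\lambda'})$ on levels $4$ and $5$. It preserves the order and the sets of generators. It also preserves the bits, since the two occurrences of $\mu$ cancel. These automorphisms act transitively on each level. So the type of a pair starting at level $0$ or ending at level $6$ depends only on the two levels, and there are eleven such types.
\end{proof}

In order to obtain a commutative quantale, we pass from $\Pi$ to a commutative monoid with zero. Let $S$ be the set of lists $((p_1,q_1),\dots,(p_n,q_n))$ with $n \ge 0$, $p_i < q_i$ and $\lev q_i < \lev p_{i+1}$. The \emph{support} of such a list is the set of $j \in \{1,\dots,6\}$ such that $\lev p_i < j \le \lev q_i$ for some $i$.

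Two lists are \emph{compatible} if their supports are disjoint and, whenever a pair of one ends at the level where a pair of the other starts, the two points are equal. In this case their product is formed by taking the union and repeatedly replacing $(p,q)$ and $(q,r)$ by $(p,r)$. Otherwise their product is $0$.

A product of three lists, with either bracketing, is nonzero exactly when they are pairwise compatible. Moreover, a list is determined by the formal sum $\sum_i (q_i - p_i)$, and nonzero products correspond to adding these sums. Hence $S \cup \{0\}$ is a commutative monoid in which $st = st' \ne 0$ implies $t = t'$.

Order $S$ by divisibility, which is antisymmetric since proper multiples have larger supports. We colour $(s,st)$ by the list of types of the pairs in $t$. We will also call this the colour of $t$.

\begin{lemma}
This makes $S$ into a coloured poset.
\end{lemma}
\begin{proof}
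Condition (i) is clear. By cancellation, multiplication by $s$ is a colour-preserving isomorphism $[1,t] \to [s,st]$. So it is enough to compare $[1,t]$ and $[1,t']$ for $t$ and $t'$ of the same colour. Choose isomorphisms $[p_i,q_i] \to [p'_i,q'_i]$ preserving levels and marks. A factorisation of $t$ is obtained by subdividing each $[p_i,q_i]$ by a chain and distributing the pieces among the factors. So applying the isomorphisms pointwise carries factorisations of $t$ bijectively to factorisations of $t'$ and preserves the colour of each factor. The case of two factors gives a bijection $[1,t] \to [1,t']$, and the case of three factors shows that it preserves and reflects the order and preserves colours.
\end{proof}

Let $Q_H = \M(S,c)$. Unwinding the definitions, $Q_H$ consists of the subsets $U \subseteq S$ which are unions of colour classes and satisfy $US \subseteq U \cup \{0\}$. The product $UV$ is the set of nonzero products of elements. In other words, $Q_H$ is a subquantale of the quantale of monoid ideals, with the zero omitted.

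\begin{proposition}\label{prop:sufficient}
The quantale $Q_H$ is commutative, distributive and two-sided, and it has at most $\beta(|E|)$ elements for a computable function $\beta$. Furthermore,
\begin{enumerate}
\item $Q_H \cong \Idl(R)$ for some $k$-algebra $R$,
\item $Q_H$ embeds in $\Idl(R')$ for a commutative ring $R'$, which is finite if $H$ is,
\item $\Sigma$ has a solution in $Q_H$.
\end{enumerate}
\end{proposition}
\begin{proof}
A colour is a list of at most three types, so the bound follows from Lemma~\ref{lem:types}. Commutativity is inherited from $S$, and (i) is Theorem~\ref{thm:colours}. For (ii), let $R'$ be the $\mathbb{F}_2$-algebra with basis $S$ and the given multiplication, and send each $U$ to its span.

Let us prove (iii). If $T \subseteq S$ is a union of colour classes, then so is the set $\langle T\rangle$ of its nonzero multiples. Hence $\langle T\rangle \in Q_H$, and we have $\langle T\rangle\langle T'\rangle = \langle TT'\rangle$. Write $S_{ij}$ for the set of lists consisting of a single pair from level $i$ to level $j$. We set
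\[X = \langle S_{01}\rangle,\qquad Y = \langle S_{23}\rangle,\qquad Y' = \langle S_{34}\rangle,\qquad Z = \langle S_{56}\rangle.\]
Let $A_a$ be generated by the pairs in $S_{12}$ whose mark contains $a$, let $B_b$ be generated by the pairs in $S_{45}$ whose mark contains $b$, and let $C_\epsilon$ be generated by the pairs in $S_{24}$ with bit $\epsilon$.

The pairs whose mark contains $a$ form a bijection between levels $1$ and $2$. So $XA_a = \langle S_{02}\rangle$ and $A_aY = \langle S_{13}\rangle$ for every $a$. Similarly, $Y'B_b = \langle S_{35}\rangle$ and $B_bZ = \langle S_{46}\rangle$. This gives (S1). Both sides of (S2) equal $\langle S_{24}\rangle$.

The element $D^\epsilon_{a,b}$ is generated by the pairs
\[(g,\lambda)_1 < (h,\lambda')_5 \qquad\text{such that}\qquad (\lambda + \lambda')(hbag) = \epsilon.\]
It depends on $a$ and $b$ only through $ba \in H$, and so (S4) holds.

No pair is a generator of both $D^0_{a,b}$ and $D^1_{a,b}$. So an element of their intersection has support strictly containing $\{2,3,4,5\}$. It is then annihilated by $X$ or by $Z$, which gives (S3).

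Finally, since $w \ne 1$ in $H$, there is a $\lambda \in \Lambda$ with $\lambda(w) = 1$ and $\lambda(1) = 0$. The pair $(1,\lambda)_1 < (1,0)_5$ lies in $D^1_{w,e} \wedge D^0_{e,e}$. Multiplying it by suitable elements of $X$ and $Z$ gives the unique element of $S_{06}$, and so (S5) holds.
\end{proof}

\subsection{The main result}

A finite quantale is given as input by its tables for join and multiplication.

\begin{theorem}\label{thm:main}
Each of the following properties of a finite commutative distributive two-sided quantale $Q$ is undecidable.
\begin{enumerate}
\item $Q \cong \Idl(R)$ for some ring $R$.
\item $Q \cong \Idl(R)$ for some $k$-algebra $R$.
\item $Q$ embeds in $\Idl(R)$ for some ring $R$.
\item $Q$ embeds in $\Idl(R)$ for some commutative ring $R$.
\item $Q$ embeds in $\Idl(R)$ for some commutative Noetherian ring $R$.
\item $Q$ embeds in $\Idl(R)$ for some finite commutative ring $R$.
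\end{enumerate}
Moreover, the halting problem is Turing reducible to each of {\upshape(i)--(iv)}.
\end{theorem}
\begin{proof}
Given $(E,\Delta,w)$, we can compute a list of all commutative distributive two-sided quantales with at most $\beta(|E|)$ elements in which $\Sigma$ has a solution.

Consider one of the properties (i)--(iv). If $w \ne 1$ in $\Gamma$, then $Q_\Gamma$ appears on the list and has this property, by Proposition~\ref{prop:sufficient}. Conversely, if some quantale on the list has the property, then $\Sigma$ has a solution in some $\Idl(R)$, and so $w \ne 1$ by Corollary~\ref{cor:necessary}. Thus, by testing each member of the list we can decide whether $w = 1$. Now apply Theorem~\ref{thm:groups}(i).

By the same two results, some quantale on the list has property (v) or (vi), as the case may be, if and only if $w$ has nontrivial image in a finite quotient of $\Gamma$. This is undecidable by Theorem~\ref{thm:groups}(ii).
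\end{proof}

\begin{corollary}
No first-order or second-order sentence in the language of lattice-ordered monoids picks out the quantales of ideals of rings among the finite quantales.
\end{corollary}
\begin{proof}
The truth of such a sentence in a finite structure is decidable.
\end{proof}

\begin{remark}
The rings of Theorem~\ref{thm:colours} are noncommutative even when their ideals commute. We make no claim about the problem of deciding whether $Q$ is \emph{isomorphic} to the quantale of ideals of a commutative ring.
\end{remark}

\subsection{The exact degree of the problem}

Having a given quantale of ideals is not a first-order property of rings, since products of ideals involve sums of unbounded length. We can remove these sums using the ring
\[L = \Z\langle s_n,t_n \ (n \in \N) \mid t_ms_n = \delta_{mn}\rangle,\]
in the way that is familiar from Leavitt and Cuntz algebras. It has a $\Z$-basis consisting of the elements $s_\alpha t_\beta$, where $\alpha$ and $\beta$ are finite sequences, $s_\alpha = s_{\alpha_1}\cdots s_{\alpha_r}$ and $t_\beta = t_{\beta_r}\cdots t_{\beta_1}$.

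\begin{lemma}\label{lem:leavitt}
For any ring $R$, the map $I \mapsto I \otimes L$ is an isomorphism from $\Idl(R)$ to $\Idl(R \otimes_\Z L)$.
\end{lemma}
\begin{proof}
It is injective and preserves sums and products. For surjectivity, suppose $f = \sum r_{\alpha,\beta}s_\alpha t_\beta$ lies in an ideal $J$. We must show that each coefficient $r_{\alpha,\beta}$ lies in $J$. Choose an index $n$ which does not occur in $f$. For $\mu$ and $\nu$ not involving $n$, we have $t_ns_\mu t_\nu s_n = 0$ unless both are empty. It follows that $t_nt_\alpha fs_\beta s_n$ is the sum of the $r_{\alpha',\beta'}$ for which $\alpha = \alpha'\gamma$ and $\beta = \beta'\gamma$ for some $\gamma$. The result follows by induction on the length of $\alpha$.
\end{proof}

\begin{theorem}
The finite quantales which are not of the form $\Idl(R)$ are recursively enumerable. Hence the representation problem for finite quantales is Turing equivalent to the halting problem.
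\end{theorem}
\begin{proof}
Given $Q$, consider the following first-order sentence about a ring with a unary predicate $I_q$ for each $q \in Q$. It says that the $I_q$ are distinct ideals, that $I_{p \vee q} = I_p + I_q$, that $I_{pq} = \{xy \mid x \in I_p,\, y \in I_q\}$, and that for every $b$ the set of elements $xby$ is one of the $I_q$. In any model every principal ideal, and hence every ideal, is some $I_q$. So the quantale of ideals of a model is isomorphic to $Q$.

Conversely, suppose $Q \cong \Idl(R)$ and let $R_\infty$ be the union of the rings $R \otimes L^{\otimes n}$. By Lemma~\ref{lem:leavitt} we have $Q \cong \Idl(R_\infty)$. Every finite subset of $R_\infty$ commutes with a copy of $L$, and using this copy we find $\sum_i x_iby_i = (\sum_i x_it_i)\,b\,(\sum_j s_jy_j)$. Taking $b$ arbitrary deals with principal ideals and taking $b = 1$ deals with products. So $R_\infty$ is a model.

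The first claim now follows from G\"odel's completeness theorem and the second from Theorem~\ref{thm:main}.
\end{proof}

\section{Lattice-ordered monoids and valuations}\label{sec:lmonoid}

Throughout this section $D$ is a bounded distributive lattice with a monoid structure, whose unit is the largest element $1$ and whose multiplication preserves binary joins \emph{and binary meets} in each variable. We assume $0 \ne 1$, since otherwise the zero ring represents $D$.

\begin{definition}
A \emph{valuation} on a $k$-algebra $A$ is a map $v\colon A \to D$ which takes finitely many values on each finite-dimensional subspace and satisfies
\[v(a) = 0 \iff a = 0,\quad v(1) = 1,\quad v(a + b) \le v(a) \vee v(b),\quad v(ab) \le v(a)v(b).\]
\end{definition}

Note that $v(\lambda a) = v(a)$ for nonzero scalars $\lambda$. These conditions are a submultiplicative version of the relations which present the quantale of ideals of a commutative ring \cite[Sections~1.4 and~2.3]{Manuell}. We will enlarge $A$ one step at a time until $v(a)$ determines the ideal generated by $a$. This strategy goes back to J\'onsson \cite{Jonsson}; see also \cite{RTW}. The work lies in showing that the enlargements do not disturb the valuation.

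We first recall how $D$ is controlled by total preorders. The argument is the one behind the representation theorem of Anderson and Edwards \cite{AndersonEdwards}. For a prime filter $\p$ of the lattice $D$, write $p \lesssim_\p q$ if $rp \in \p \implies rq \in \p$ for all $r \in D$.

\begin{lemma}\label{lem:preorder}
The relation $\lesssim_\p$ is a total preorder which contains $\le$ and is preserved by left multiplication. If $p \lesssim_\p t$ and $q \lesssim_\p t$, then $p \vee q \lesssim_\p t$. If $p \lesssim_\p q$ for every $\p$, then $p \le q$.
\end{lemma}
\begin{proof}
For totality, suppose that $rp, r'q \in \p$ while $rq, r'p \notin \p$. Then
\[rp \wedge r'q \le r(p \vee q) \wedge r'(p \vee q) = (r \wedge r')(p \vee q) \le r'p \vee rq,\]
which contradicts primeness. The last claim follows from the prime filter theorem by taking $r = 1$, and the others are immediate.
\end{proof}

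\begin{proposition}\label{prop:extension}
Let $(A,v)$ be a valued algebra. Suppose $a,b \in A$ with $b \ne 0$, and
\[v(a) \le p_1v(b)q_1 \vee p_2v(b)q_2.\]
Then there is a valued algebra $(A',v')$ extending $(A,v)$ which contains elements $x_i$ and $y_i$ with $v'(x_i) \le p_i$, $v'(y_i) = q_i$ and $a = x_1by_1 + x_2by_2$.
\end{proposition}
\begin{proof}
Let $B$ be the $k$-algebra obtained from $A$ by freely adjoining \emph{letters} $x_1,x_2,y_1,y_2$ subject to $a = x_1by_1 + x_2by_2$. A \emph{word} is a formal string $c_nz_n\cdots c_1z_1c_0$ with $n \ge 0$, where $c_j \in A$ and the $z_j$ are letters. A \emph{stem} is either the empty string or a letter followed by a word. So each word is uniquely of the form $cs$ for a stem $s$.

The \emph{weight} $|s|$ of a string is the product, in order, of the weights of its entries, where $|c| = v(c)$, $|x_i| = p_i$ and $|y_i| = q_i$. An \emph{expression} for $f \in B$ is a linear combination of words which evaluates to $f$. Its weight is the join of the weights of the words that occur. We will show that the weights of the expressions for $f$ have a meet $v'(f)$, and that this is already the meet of finitely many of them. Until the final step we assume that $A$ has at most countable dimension.

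\emph{\underline{Normal forms}\ }
Choose subspaces $0 = U_0 \subset U_1 \subset \cdots$ with union $A$ such that $\dim U_n = n$ and $U_1 = kb$. Choose finite sets $T_n \subseteq U_n \setminus U_{n-1}$ on which $v$ takes all of the values that it takes on $U_n \setminus U_{n-1}$, with $T_1 = \{b\}$. Consider the strings whose entries from $A$ lie in $\bigcup_n T_n$. A \emph{strategy} assigns an index $i(u) \in \{1,2\}$ to each such word $u$, and an element $c^s_n \in T_n$ to each such stem $s$ and each $n$. So for each $s$ the $c^s_n$ form a basis of $A$ with $c^s_1 = b$. The strategies form a product of finite sets and hence a compact space.

Given a strategy, we define \emph{reduced} strings recursively. The empty stem is reduced. If $s$ is a reduced stem, then each $c^s_ns$ is a reduced word. If $u$ is a reduced word and $z$ is a letter, then $zu$ is a reduced stem unless it is of the form $x_iby_iu'$ with $i = i(u')$.

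Let $V$ be the free left $A$-module on the reduced stems. We identify the reduced words $c^s_ns$ with the $k$-basis $c^s_n \cdot s$ of $V$. A letter $z$ acts on a reduced word $u$ by $z \cdot u = 1 \cdot (zu)$ if $zu$ is reduced, and in the remaining case by
\[x_i \cdot (by_iu') = a \cdot u' - 1 \cdot (x_jby_ju'), \qquad\text{where $i = i(u')$ and $j \ne i$.}\]
By construction $x_1by_1 + x_2by_2$ acts on every reduced word as $a$ does, and so $V$ is a $B$-module. Evaluation $V \to B$ is $B$-linear and sends the generator $\xi$ given by the empty stem to $1$. So the expansion of $f\xi$ in reduced words is an expression for $f$, which we call its \emph{normal form}.

Starting from a fixed expression for $f$, the normal form is computed in finitely many steps. Each step either expands an element of some $U_n$ in a basis $c^s_1,\dots,c^s_n$ or applies a letter, and so it consults only finitely many coordinates of the strategy. By compactness, $f$ has only finitely many normal forms as the strategy varies. Let $v'(f)$ be the meet of their weights.

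\emph{\underline{Minimality}\ }
We claim that $v'(f) \le m$ for the weight $m$ of any expression for $f$. Fix a prime filter $\p$ and write $\lesssim$ for $\lesssim_\p$. By Lemma~\ref{lem:preorder} there is a strategy in which $c^s_n$ minimises $v(c)|s|$ over $c \in T_n$ and $i(u)$ maximises $p_iv(b)q_i|u|$, with respect to $\lesssim$. For $\eta \in V$ let $\|\eta\|$ be the weight of its expansion in reduced words.

We have $\|c \cdot s\| \lesssim v(c)|s|$ for all $c \in A$ and all reduced stems $s$. To see this, suppose $c \in U_n \setminus U_{n-1}$ and write $c = \lambda c^s_n + c'$ with $c' \in U_{n-1}$. Then $v(c^s_n)|s| \lesssim v(c)|s|$ by the choice of $c^s_n$. Since $v(c') \le v(c) \vee v(c^s_n)$, we also have $v(c')|s| \lesssim v(c)|s|$, and we conclude by induction on $n$.

It follows that $\|c \cdot u\| \lesssim v(c)|u|$ for each reduced word $u$, and that $\|z \cdot u\| \lesssim |z||u|$ when $zu$ is reduced. In the remaining case, with $i = i(u')$, we have
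\[\|x_i \cdot (by_iu')\| \lesssim v(a)|u'| \vee p_jv(b)q_j|u'| \lesssim p_iv(b)q_i|u'| = |x_i|\,|by_iu'|\]
by the hypothesis on $v(a)$ and the choice of $i$. By linearity, $\|z \cdot \eta\| \lesssim |z|\|\eta\|$ for every $\eta \in V$, whether $z$ is a letter or an element of $A$. Since $\lesssim$ is preserved by left multiplication, we may iterate this to obtain $v'(f) \le \|f\xi\| \lesssim m\|\xi\| \le m$. This holds for every $\p$, and so $v'(f) \le m$. In particular, $v'$ does not depend on the choice of the $U_n$ and $T_n$.

\emph{\underline{The valuation axioms}\ }
Let $m_\alpha$ and $n_\beta$ be the weights of the normal forms of $f$ and $g$. Adding and multiplying these expressions and using minimality, we find
\[v'(f + g) \le \bigwedge_{\alpha,\beta} (m_\alpha \vee n_\beta) = v'(f) \vee v'(g) \quad\text{and}\quad v'(fg) \le \bigwedge_{\alpha,\beta} m_\alpha n_\beta = v'(f)v'(g).\]
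For a fixed strategy the normal form is linear in $f$. So only finitely many words occur in the normal forms of the elements of a finite-dimensional subspace, and hence $v'$ takes finitely many values there.

Minimality gives $v'(c) \le v(c)$ for $c \in A$, as well as $v'(x_i) \le p_i$ and $v'(y_i) \le q_i$. A normal form of $c$ is just its expansion in a basis of $A$, and this has weight at least $v(c)$. Thus, $v'$ extends $v$. A normal form of $y_i$ is obtained from $1y_i1$ by expanding the right-hand $1$ in a basis and then expanding each left-hand $1$ in a basis. Each of these expansions has weight $1$, and so $v'(y_i) = q_i$.

The elements $f$ with $v'(f) = 0$ form an ideal and $v'$ is constant on its cosets. The quotient of $B$ by this ideal is the required algebra $A'$.

\emph{\underline{Arbitrary dimension}\ }
In general $B$ is the directed colimit of the algebras $B_0$ associated to the finitely generated subalgebras $A_0 \subseteq A$ which contain $a$ and $b$. Suppose $A_0 \subseteq A_1$ are two of these and $f \in B_0$. By compactness, there is an $N$ such that the computations of all the normal forms of $f$ over $A_0$ involve only $U_1,\dots,U_N$ and $T_1,\dots,T_N$. We may use these same sets as the initial choices for $A_1$. Then $f$ has the same normal forms over $A_1$ as over $A_0$, and so the two values of $v'(f)$ agree. Therefore, $v'$ is well defined on $B$. Each property checked above involves only finitely many elements, and so we may conclude as before.
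\end{proof}

\begin{theorem}\label{thm:lmonoid}
There is a $k$-algebra $R$ and a bijection from $D$ to the set of principal ideals of $R$ which sends joins to sums, meets to intersections and products to products. Consequently, $\Idl(R) \cong \I(D)$.
\end{theorem}
\begin{proof}
Start with $k$, where every nonzero scalar has value $1$. The union of a chain of valued algebras is a valued algebra. So by applying Proposition~\ref{prop:extension} to every instance of its hypothesis along a well-ordering, and repeating this process $\omega$ times, we obtain a valued algebra $(R,v)$ which already contains suitable $x_i$ and $y_i$ for every instance. The instances with $a = 0$ and $b = 1$ show that $v$ is surjective.

Set $I_p = \{a \in R \mid v(a) \le p\}$. These are distinct ideals and we clearly have $I_{p \wedge q} = I_p \cap I_q$, $I_p + I_q \subseteq I_{p \vee q}$ and $I_pI_q \subseteq I_{pq}$. The following choices give the remaining inclusions.
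\begin{itemize}
\item Taking $b = 1$, $(p_1,p_2) = (p,q)$ and $q_1 = q_2 = 1$ gives $I_{p \vee q} \subseteq I_p + I_q$.
\item Taking $b = 1$, $(p_1,q_1) = (p,q)$ and $p_2 = q_2 = 0$ gives $I_{pq} \subseteq I_pI_q$.
\item Taking $p_1 = q_1 = 1$ and $p_2 = q_2 = 0$ gives $I_{v(b)} = RbR$ for each $b \ne 0$.
\end{itemize}
Thus, the $I_p$ are precisely the principal ideals. They are closed under finite sums, so they are also the compact elements of $\Idl(R)$ and the final claim follows.
\end{proof}

When the multiplication of $D$ is given by meet, this recovers the existence of a ring with ideal lattice $\I(D)$ from \cite{Ruzicka}, though the ring constructed there is also locally matricial. We end by recording what the theorem says about finite quantales.

\begin{corollary}
A finite distributive two-sided quantale is the quantale of ideals of a $k$-algebra whenever its multiplication distributes over binary meets on both sides. In particular, this is so for every finite totally ordered two-sided quantale, commutative or not.
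\end{corollary}

By Theorem~\ref{thm:main}, no decidable weakening of this hypothesis can be both necessary and sufficient.

\end{document}
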